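\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{A short proof of propagation of chaos for very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Tabary recently proved that Kac's particle system converges to the space-homogeneous Boltzmann equation for very soft potentials. We give a much shorter proof, under weaker assumptions. A maximal inequality of Doob's type shows that the Fisher information of any limit of the empirical measures is almost surely bounded in time. An elementary barrier argument then places this limit in a uniqueness class. No estimate on the dissipation of the Fisher information is needed.
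\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The velocity distribution $f_t$ of a spatially uniform dilute gas obeys the Boltzmann equation
\begin{equation}\label{eq:B}
\partial_t f_t(v)=\iint_{\Sph\times\R^3}\big(f_t(v')f_t(w')-f_t(v)f_t(w)\big)B\,d\sigma'dw,\qquad B=r^\gamma b(\cos\theta),
\end{equation}
where, with $z\in\R^3$, $r\ge0$ and $\sigma,\sigma'\in\Sph$,
\[
v=z+r\sigma,\quad w=z-r\sigma,\quad v'=z+r\sigma',\quad w'=z-r\sigma',\quad \cos\theta=\sigma\cdot\sigma'.
\]
A repulsive force proportional to the power $-q$ of the distance gives the \emph{power-law kernel} $B_q$, for which $s=1/(q-1)$, $\gamma=1-4s$ and $b(\cos\theta)\approx\theta^{-2-2s}$. Throughout the paper the potential is \emph{very soft}, meaning $\gamma\in(-3,-2]$, and
\[
\bar b:=\int_{\Sph}(1-\cos\theta)\,b(\cos\theta)\,d\sigma'<\infty .
\]

Kac \cite{Kac} proposed to derive \eqref{eq:B} from a system of $N$ randomly colliding velocities, by showing that initially independent velocities stay asymptotically independent as $N\to\infty$. For soft potentials this \emph{propagation of chaos} is recent. It is due to Fournier and Mischler \cite{FM} for $\gamma\in(-2,0)$ and to Tabary \cite{T} for $\gamma\in(-3,-2]$. Tabary's proof, the only one we know in the latter range, rests on a fine analysis of the dissipation of the Fisher information. We show that monotonicity alone is enough.

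\subsection{Main results}

\subsubsection{Chaos for power-law potentials}

For $\bv\in\R^{3N}$, let $\bv'_{ij}$ be the result of replacing $(v_i,v_j)$ by $(v_i',v_j')$, and let $B_{ij}(\bv,\sigma')$ be the kernel of this collision. Let $(\Pi_{ij})_{i<j}$ be independent Poisson measures on $\R_+\times\Sph\times\R_+$ with intensity $\frac1{N-1}d\tau\,d\sigma'dx$, and let $\tilde\Pi_{ij}$ be their compensated versions. \emph{Kac's particle system} is
\begin{equation}\label{eq:kac}
\begin{split}
\bV^N_t=\bV^N_0&+\sum_{i<j}\int_0^t\!\!\iint\big[(\bV^N_{\tau-})'_{ij}-\bV^N_{\tau-}\big]\one_{x<B_{ij}(\bV^N_{\tau-},\sigma')}\,\tilde\Pi_{ij}(d\tau,d\sigma',dx)\\
&+\frac{2^{-\gamma-1}\bar b}{N-1}\sum_{i<j}\int_0^t|V^N_j-V^N_i|^\gamma(V^N_j-V^N_i)(e_i-e_j)\,d\tau ,
\end{split}
\end{equation}
where $\bV_0^N$ has law $f_0^{\otimes N}$ and $ve_i$ is the vector with $v$ in position $i$ and zeros elsewhere. The normalization of $\bar b$ makes the last term the mean of the jumps. A solution is a c\`adl\`ag adapted process on some filtered space carrying the $\Pi_{ij}$. We write $F^N_t$ for the law of $\bV^N_t$ and $\mu^N_t=\frac1N\sum_i\delta_{V^N_i(t)}$.

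For a test function $\varphi$, set
\[
\A\varphi(v,w)=\frac12\int_{\Sph}\big(\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big)B\,d\sigma',
\]
where one integrates first over the circles $\theta=\text{const}$. A \emph{weak solution} of \eqref{eq:B} is a path $f\in C(\R_+;\mathcal P(\R^3))$ such that $\iint r^{\gamma+2}f_tf_t$ is locally integrable in time and
\begin{equation}\label{eq:weak}
\jap{f_t,\varphi}=\jap{f_0,\varphi}+\int_0^t\!\!\iint\A\varphi(v,w)f_\tau(dv)f_\tau(dw)\,d\tau\qquad(t\ge0,\ \varphi\in C^2_b(\R^3)).
\end{equation}
We call it \emph{regular} if its energy is locally bounded and $f\in L^1_{loc}(\R_+;L^p)$ for some $p>3/(3+\gamma)$. Below, $I$, $H$ and $m_\ell$ denote the Fisher information, the entropy and the moment of order $\ell$, and $d$ is a metric for weak convergence.

\begin{theorem}\label{thm:power}
Let $B=B_q$ with $q\in(2,7/3]$. Let $f_0$ be a probability density with $I(f_0)<\infty$ and $m_\ell(f_0)<\infty$ for some $\ell>5$. Then \eqref{eq:B} has a unique regular solution $f$, and $f\in L^1_{loc}(\R_+;L^\infty)$. For each $N\ge2$ the system \eqref{eq:kac} has an exchangeable solution, and these solutions satisfy
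\begin{equation}\label{eq:conv}
\sup_{t\le T}d(\mu^N_t,f_t)\xrightarrow[N\to\infty]{}0\quad\text{in probability, for every }T>0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{T}, where the threshold for $\ell$ lies between $16/3$ and $15$, depending on $q$. As in \cite{T}, we take from \cite{ISV} the fact that $B_q$ satisfies the criterion \eqref{H1} below. Its verification there is partly numerical.
\end{remark}

\begin{corollary}\label{cor}
For all $t\ge0$ and $j\ge1$, the $j$-particle marginal $F^{N:j}_t$ converges to $f_t^{\otimes j}$ in $L^1(\R^{3j})$, and $H(F^N_t)\to H(f_t)$.
\end{corollary}

\subsubsection{A maximal inequality for the Fisher information}

A limit point $f$ of $(\mu^N)_N$ is a priori random. The known bound $\sup_t\E I(f_t)\le I(f_0)$ only makes $t\mapsto I(f_t)$ locally integrable, and both \cite{FM} and \cite{T} point to this as an obstacle. Our main observation removes it.

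\begin{theorem}\label{thm:max}
In the setting of Theorem~\ref{thm:power} or of Theorem~\ref{thm:general} below, every limit point $f$ in law of $(\mu^N)_N$ satisfies
\[
\PP\Big(\sup_{t\ge0}I(f_t)>\lambda\Big)\le\frac{I(f_0)}{\lambda}\qquad\text{for all }\lambda>0 .
\]
\end{theorem}

\subsubsection{General kernels}

Following \cite{ISV}, let $\Lambda_b$ be the largest constant such that every smooth, positive, even function $g$ on $\Sph$ satisfies
\[
\frac12\iint g(\sigma)\big|\sigma'\times\nabla\log g(\sigma')-\sigma\times\nabla\log g(\sigma)\big|^2b\,d\sigma d\sigma'\ \ge\ \Lambda_b\iint\frac{(g(\sigma')-g(\sigma))^2}{g(\sigma')+g(\sigma)}\,b\,d\sigma d\sigma'.
\]
Put $\nu=|\gamma|-2\in[0,1)$. Our hypotheses, for some $s\in(0,1)$, $c_b>0$ and $\ell>2$, are
\begin{gather}
|\gamma|\le2\sqrt{\Lambda_b},\tag{H1}\label{H1}\\
b(\cos\theta)\ge c_b\,\theta^{-2-2s}\quad\text{for }0<\theta\le\pi/2,\tag{H2}\label{H2}\\
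\beta:=2s-\frac{2|\gamma+s|}{\ell}>\max\Big(\nu,\frac{2s}3\Big).\tag{H3}\label{H3}
\end{gather}

\begin{theorem}\label{thm:general}
Assume \eqref{H1}--\eqref{H3}, and let $f_0$ be a probability density with $I(f_0)+m_\ell(f_0)<\infty$. Then \eqref{eq:B} has a unique regular solution $f$, and $\|f_t\|_\infty\le C_Tt^{-1/\beta}$ on $(0,T]$. For each $N\ge2$ the system \eqref{eq:kac} has an exchangeable solution, and \eqref{eq:conv} and Corollary~\ref{cor} hold.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.9]{T}. That result assumes \eqref{H2} with $2s>\nu$, and a strict form of \eqref{H1} for a sequence of bounded kernels increasing to $b$. The latter gives \eqref{H1} by monotone convergence. It also assumes $\ell>|\gamma|(2+|\gamma|)/(2s-\nu)$, which gives $\ell>4$ and $\beta>s+\nu/2$, hence \eqref{H3}.
\end{remark}

\subsection{Earlier work and outline of the proof}

\textbf{The Boltzmann equation.} The Fisher information was shown to decrease by Guillen and Silvestre \cite{GS} for the Landau equation, and by Imbert, Silvestre and Villani \cite{ISV} for \eqref{eq:B}. Regular solutions are unique by a theorem of Fournier and Gu\'erin \cite{FG}. That theorem has a regularity assumption on $b$, labelled (A3) in \cite{FG}, which holds for power laws but is not among the hypotheses of \cite[Theorem 1.9]{T}. To cover the whole class stated there, we prove uniqueness without (A3) in Appendix~\ref{app}. A reader interested only in power laws may skip it.

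\textbf{Kac's program.} Monotonicity was extended to $N$ particles by Carrillo and Guo \cite{CG} for the Landau equation and in \cite{FM} for \eqref{eq:B}. Chaos for the Landau equation with very soft potentials is proved in \cite{FW,T2}. Rates are now available for the Coulomb case \cite{FW2}, and for \eqref{eq:B} when $\gamma\in(-1,0)$ \cite{LXZ}. Like \cite{FM,T}, we use the tightness-uniqueness scheme of Sznitman \cite{Sz}, in the form given to it for singular interactions in \cite{FHM}.

\textbf{Strategy.} The difficulty is to show that limit points are regular. We do it in two steps.

First, monotonicity holds for every symmetric density on $\R^{3N}$, so it survives if we discard part of the law along the way. At finitely many times, we discard the configurations whose empirical measure appears to have Fisher information above $\lambda$. The discarded piece carries information at least $\lambda$ times its mass, and cutting it off costs only $O(N^{-2})$. This gives Theorem~\ref{thm:max}.

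Second, we show that a weak solution with bounded Fisher information stays below a barrier $Ct^{-1/\beta}$. The set where $f_t$ is large is small, so collisions move particles out of it quickly.

These steps replace the functional inequalities on the sphere in \cite{T}, the passage to infinite dimension for the dissipation functionals, the entropy production estimates and the analysis of non-aligned points. We also avoid constructing approximate kernels that satisfy \eqref{H1}.

\textbf{Borrowed ideas.} Fournier and Mischler \cite{FM} noted that a time-uniform Fisher bound would be enough for the Landau--Coulomb equation. We obtain one by combining Doob's stopping argument with the IMS localization formula \cite{CFKS}. Regularizing by the exact two-body flow was done for the Landau equation in \cite{DLXY,Du}, and the use of Hardy's inequality comes from \cite{T2}. The barrier argument is an integrated form of Silvestre's maximum principle \cite{S}, written with convex truncations as in \cite{GIS,IL}. Related a priori bounds appear in \cite{AGL}; here they must be justified for weak solutions, which we do by mollification and convexity in the manner of \cite{AGS}. The norm used in the appendix is an $L^2$ analogue of the Toscani--Villani distance \cite{TV}. Negative Sobolev norms are also used for uniqueness in \cite{DGJ}.

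\subsection{Notation and plan}

We write $\jap v=(1+|v|^2)^{1/2}$, $m_\ell(f)=\int\jap v^\ell f$ and $\jap{f,\varphi}=\int\varphi\,df$. For $F\ge0$ in $L^1(\R^{3N})$, of any mass,
\[
I(F)=\frac1N\int\frac{|\nabla F|^2}{F}=\frac4N\int|\nabla\sqrt F|^2,\qquad H(F)=\frac1N\int F\log F,
\]
and $I=\infty$ for measures without a density. \emph{Symmetric} means invariant under permutations of the particles. A prime on a function of $(v,w)$ means evaluation at $(v',w')$. Exchanging $\sigma$ and $\sigma'$ preserves the measure $B\,dv\,dw\,d\sigma'$.

Section~\ref{sec:max} proves the maximal inequality for a regularized system. Section~\ref{sec:barrier} contains the barrier argument, and Section~\ref{sec:chaos} passes to the limit.

\section{The Fisher information of the particles}\label{sec:max}

\subsection{Preliminaries}

For a function $F$ on $\R^6$, let $QF=\int(F'-F)B\,d\sigma'$. The vector $v'-v=w-w'$ has length at most $r\theta$, and its mean over the circle $\theta=\text{const}$ is $-(1-\cos\theta)r\sigma$. Taylor's formula therefore gives
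\begin{equation}\label{eq:taylor}
|QF|\le C\bar b\,\|F\|_{C^2}(1+r^{\gamma+1}),\qquad
|\A\varphi|\le C\bar b\,r^{\gamma+2}\sup_{|x|^2\le|v|^2+|w|^2}|\nabla^2\varphi(x)| .
\end{equation}
For $F$ and $\varphi$ in $C_b^2$, both $QF$ and $\A\varphi$ are continuous on $\{v\ne w\}$.

Let $T_\theta g(\sigma)$ be the mean of $g$ over the circle at distance $\theta$ from $\sigma$. On spherical harmonics of degree $n$, $T_\theta$ is multiplication by the Legendre polynomial $P_n(\cos\theta)$. Since $|P_n|\le1$ and $|P_n'|\le n(n+1)/2$, it is a self-adjoint contraction of $L^2(\Sph)$, and
\begin{equation}\label{eq:sphere}
0\le\int_{\Sph}g\,(1-T_\theta)g\le\frac{1-\cos\theta}2\int_{\Sph}|\nabla_\sigma g|^2 .
\end{equation}

The functional $I$ is convex, $1$-homogeneous and weakly lower semicontinuous. For $\xi\in C_c^\infty(\R^3;\R^3)$ put $\psi_\xi=2\operatorname{div}\xi-|\xi|^2$. Integration by parts gives the first of the classical formulas
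\begin{equation}\label{eq:dual}
\int F(\bv)\,\frac1N\sum_i\psi_\xi(v_i)\,d\bv\le I(F),\qquad I(f)=\sup_\xi\jap{f,\psi_\xi}\quad(f\in\mathcal P(\R^3)).
\end{equation}
The supremum may be restricted to a fixed countable set of fields $\xi$. The inequalities of Hardy, Sobolev and Cauchy--Schwarz give, for $F$ symmetric and $f\in\mathcal P(\R^3)$,
\begin{equation}\label{eq:hardy}
\int\frac{F(\bv)\,d\bv}{|v_1-v_2|^2}\le I(F),\quad
\sup_x\int\frac{f(v)\,dv}{|v-x|^2}\le I(f),\quad \|f\|_3\le CI(f),\quad\|\nabla f\|_1^2\le I(f).
\end{equation}

\subsection{A regularized system}

On each sphere where $z$ and $r>0$ are fixed, $Q$ is the operator $r^\gamma\int(T_\theta-1)b\,d\sigma'$. It generates a symmetric Markov semigroup, which is diagonal in spherical harmonics, and its eigenvalues lie in $[-r^\gamma\bar b\,n(n+1)/2,0]$. This defines Markov kernels $S_\tau=e^{\tau Q}$ on $\R^6$, taken to be the identity on $\{v=w\}$. They preserve $z$ and $r$, commute with the exchange of $v$ and $w$, and are symmetric for the Lebesgue measure.

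Let $S^{ij}_\tau$ and $Q_{ij}$ act on the pair $(v_i,v_j)$. For $k\ge1$, let $\bV^{N,k}$ be the jump process with initial law $f_0^{\otimes N}$ and bounded generator
\[
L_k=\frac k{N-1}\sum_{i<j}\big(S^{ij}_{1/k}-1\big).
\]
It is exchangeable and conserves energy. Its law at time $t$ is $e^{tL_k}f_0^{\otimes N}$, and we denote its empirical measure by $\mu^{N,k}$.

\begin{lemma}\label{lem:mono}
Assume \eqref{H1}. For every symmetric $F\ge0$ in $L^1(\R^{3N})$ and every $t\ge0$, we have $I(e^{tL_k}F)\le I(F)$.
\end{lemma}

\begin{proof}
\textit{Step 1. Two particles.} We use the following result \cite[Theorem 1.2 and (3.3)]{ISV}: under \eqref{H1}, at any smooth, positive, rapidly decaying, symmetric $F$ on $\R^6$, the derivative of $I$ in the direction $QF$ is nonpositive.

Let $G\in C_c^\infty(\{v\ne w\})$ be nonnegative and symmetric, and let $M=e^{-|v|^2-|w|^2}$. The expansion in spherical harmonics shows that $S_\tau G$ is smooth in $(\tau,v,w)$. It is supported in a fixed compact subset of $\{v\neq w\}$, and $S_\tau M=M$. Hence
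\[
I(S_\tau G+\eps M)\le I(G+\eps M)\le I(G)+\eps I(M).
\]
Now let $F$ be symmetric with $I(F)<\infty$. Hardy's inequality allows us to cut $\sqrt F$ off near the diagonal, so $\sqrt F$ is an $H^1$ limit of nonnegative symmetric functions in $C_c^\infty(\{v\ne w\})$. Taking for $G$ their squares and letting $\eps\to0$, we get $I(S_\tau F)\le I(F)$ by lower semicontinuity.

\textit{Step 2. $N$ particles.} Let $S=S_{1/k}^{12}$. Step 1, applied with $v_3,\dots,v_N$ frozen, shows that $S$ does not increase the part of $I(F)$ involving $\nabla_1$ and $\nabla_2$. For $l\ge3$, $S$ commutes with $\nabla_l$, so $|\nabla_lSF|^2/SF\le S(|\nabla_lF|^2/F)$ by Cauchy--Schwarz. Since $S$ preserves integrals, $I(SF)\le I(F)$. By convexity, the average of the $S^{ij}_{1/k}$ does not increase $I$, and it preserves symmetry. Finally, $e^{tL_k}$ is a Poisson mixture of the powers of this average.
\end{proof}

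\subsection{Localization}

Fix $0<\lambda<\lambda'$ and a smooth function $\Theta:\R\to[0,\pi/2]$ equal to $0$ on $(-\infty,\lambda]$ and to $\pi/2$ on $[\lambda',\infty)$. Given times $0\le t_1\le\dots\le t_n$ and fields $\xi_1,\dots,\xi_n$, define, for a path $g$ of probability measures,
\[
\mathcal G(g)=1-\prod_{j=1}^n\cos^2\Theta\big(\jap{g_{t_j},\psi_{\xi_j}}\big).
\]

\begin{prop}\label{prop:max}
Assume \eqref{H1}. There is a constant $C$, depending only on $\Theta$ and the $\xi_j$, such that
\begin{equation}\label{eq:max}
\lambda\,\E\,\mathcal G(\mu^{N,k})\le I(f_0)+CN^{-2}.
\end{equation}
\end{prop}

\begin{proof}
The function $\Theta_j(\bv)=\Theta\big(\frac1N\sum_i\psi_{\xi_j}(v_i)\big)$ is symmetric, and $|\nabla\Theta_j|^2\le C/N$. Let $F\ge0$ have mass at most $1$. Expanding the gradients of $\sqrt F\cos\Theta_j$ and $\sqrt F\sin\Theta_j$ gives
\[
I(F\cos^2\Theta_j)+I(F\sin^2\Theta_j)=I(F)+\frac4N\int F|\nabla\Theta_j|^2\le I(F)+CN^{-2}.
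\]
Wherever $\sin\Theta_j\ne0$ we have $\frac1N\sum_i\psi_{\xi_j}(v_i)>\lambda$. So \eqref{eq:dual} gives $I(F\sin^2\Theta_j)\ge\lambda\int F\sin^2\Theta_j$.

Set $t_0=0$, $G_0=f_0^{\otimes N}$ and $G_j=\cos^2\Theta_j\cdot e^{(t_j-t_{j-1})L_k}G_{j-1}$. These functions are symmetric, so Lemma~\ref{lem:mono} and the two inequalities above yield
\[
I(G_j)+\lambda\Big(\int G_{j-1}-\int G_j\Big)\le I(G_{j-1})+CN^{-2}.
\]
Sum over $j$. We have $I(G_0)=I(f_0)$, and $1-\int G_n=\E\,\mathcal G(\mu^{N,k})$ by the Markov property.
\end{proof}

\section{Weak solutions with bounded Fisher information}\label{sec:barrier}

This section is deterministic and does not use \eqref{H1}.

\begin{theorem}\label{thm:bound}
Assume \eqref{H2} and \eqref{H3}. Let $f$ be a weak solution with $I_*:=\sup_tI(f_t)<\infty$ and $m_\ell(f_0)<\infty$. Then $f$ is regular, and $\|f_t\|_\infty\le C_Tt^{-1/\beta}$ on $(0,T]$ for every $T$.
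\end{theorem}

We fix $f$ and $T$. Constants may depend on $T$, $I_*$, $m_\ell(f_0)$, $\ell$ and the kernel. Replacing $b(c)$ by $(b(c)+b(-c))\one_{c>0}$ leaves $\A$ unchanged, so we assume that $b$ vanishes for $\theta>\pi/2$.

The moment $m_\ell(f_t)$ is bounded on $[0,T]$. Indeed, $\varphi_R=\jap v^\ell/(1+\jap v^\ell/R)$ satisfies $|\nabla^2\varphi_R|\le C\varphi_R$ uniformly in $R$. So $|\A\varphi_R|\le Cr^{\gamma+2}(\varphi_R(v)+\varphi_R(w))$ by \eqref{eq:taylor}. Since $r^{\gamma+2}\le1+r^{-2}$, \eqref{eq:hardy} gives $\frac d{dt}\jap{f_t,\varphi_R}\le C\jap{f_t,\varphi_R}$. We apply Gr\"onwall's lemma and let $R\to\infty$.

\subsection{Two estimates at a fixed time}

Here we write $f$ for $f_t$, with $t\le T$. The first lemma bounds from below the rate at which collisions connect $v$ to the region where $f$ is small:
\[
\mathcal R_\kappa f(v)=\iint f(w')\one_{\{f(v')\le\kappa/2\}}B\,d\sigma'dw .
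\]

\begin{lemma}\label{lem:escape}
There are $c,\kappa_0>0$ such that $\mathcal R_\kappa f\ge c\kappa^\beta$ almost everywhere, for all $\kappa\ge\kappa_0$.
\end{lemma}

\begin{proof}
We use Carleman's variables $x=v'-v$ and $y=w'-v$. They satisfy $x\perp y$, $x+y=w-v$ and $\sin(\theta/2)=|x|/|x+y|$. Moreover
\[
dw\,d\sigma'=\frac{4\,\varpi(dx,dy)}{|x+y|},\qquad
\varpi=\delta(x\cdot y)\,dx\,dy=\frac{dy}{|y|}\,dS_{y^\perp}(x)=\frac{dx}{|x|}\,dS_{x^\perp}(y),
\]
where $dS$ is the area measure on the indicated plane.

By the moment bound and \eqref{eq:hardy}, there are $R$ and $r_0\le1$, independent of $v$, such that $\Omega=\{y:|v+y|\le R,\ |y|\ge r_0\}$ satisfies $\int_\Omega f(v+y)\,dy\ge1/2$. On $\Omega$, $|y|$ is comparable to $\jap v$. Let $A=\{|x|\le r_0:f(v+x)>\kappa/2\}$ and $\rho\le r_0$. By \eqref{H2},
\[
\mathcal R_\kappa f(v)\ge c\,\jap v^{\gamma+1+2s}\rho^{-2-2s}\iint_{y\in\Omega,\ |x|\le\rho,\ x\notin A}f(v+y)\,\varpi(dx,dy).
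\]
Without the condition $x\notin A$, the last integral equals $\pi\rho^2\int_\Omega f(v+y)|y|^{-1}dy\ge c_1\rho^2/\jap v$. The integral of $f$ over almost every plane is at most $\|\nabla f\|_1\le\sqrt{I_*}$. So, for almost every $v$, the contribution of $x\in A$ is at most $\sqrt{I_*}\int_A|x|^{-1}dx\le C_1|A|^{2/3}$. Therefore
\begin{equation}\label{eq:escape}
\mathcal R_\kappa f(v)\ge c\,\jap v^{\gamma+2s}\rho^{-2s}\qquad\text{if}\quad\frac{2C_1}{c_1}\jap v|A|^{2/3}\le\rho^2\le r_0^2 .
\end{equation}

Markov's inequality gives both $|A|\le C\kappa^{-3}$ and $|A|\le C\kappa^{-1}\jap v^{-\ell}$. Interpolate with weight $3|\gamma+s|/(2s\ell)$ on the second bound; this weight is less than $1$ because $\beta>2s/3$. We get $|A|^{2s/3}\le C\kappa^{-\beta}\jap v^{\gamma+s}$. Define $\rho$ by $\rho^{2s}=C_2\kappa^{-\beta}\jap v^{\gamma+2s}$. The lower bound on $\rho$ in \eqref{eq:escape} holds if $C_2$ is large. The upper bound then holds for large $\kappa$, since $\gamma+2s\le0$.
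\end{proof}

The second lemma will be applied to the grazing part of the kernel. It does not use \eqref{H2}.

\begin{lemma}\label{lem:grazing}
Let $\varphi\in C^2_b$ satisfy $|\varphi|\le1$ and $\int f|\nabla\varphi|^2\le K$. Then $|\iint\A\varphi\,f(v)f(w)|\le C\bar b$, where $C$ depends only on $I_*$, $K$ and $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} and dominated convergence, we may assume that $b$ is integrable. Let $U=\sqrt{f(v)f(w)}$, and write $\varphi=\varphi(v)$, $\varphi'=\varphi(v')$. By symmetry,
\[
\iint\A\varphi\,U^2=-\frac12\iiint(U'^2-U^2)(\varphi'-\varphi)B .
\]
Set $\mathcal E(G)=\iiint(G'-G)^2B$. Since $(U'+U)(\varphi'-\varphi)=2(U'\varphi'-U\varphi)-(\varphi'+\varphi)(U'-U)$, the right-hand side is at most $\mathcal E(U)^{1/2}\mathcal E(U\varphi)^{1/2}+\mathcal E(U)$ in absolute value. For $G=g_1(v)g_2(w)$, we use \eqref{eq:sphere} and then Hardy's inequality in the undifferentiated variable:
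\[
\mathcal E(G)\le\bar b\iint r^\gamma|\nabla_\sigma G|^2\le2\bar b\iint r^{\gamma+2}|\nabla G|^2\le C\bar b\,\|g_1\|_{H^1}^2\|g_2\|_{H^1}^2 .
\]
The hypotheses bound $\sqrt f$ and $\varphi\sqrt f$ in $H^1$.
\end{proof}

\subsection{The mass above a moving level}

Fix a smooth convex function $\Upsilon$ with $\Upsilon=0$ on $[0,1]$ and $\Upsilon'=1$ on $[2,\infty)$. Put $\Upsilon^\sharp(x)=x\Upsilon'(x)-\Upsilon(x)=\int_0^xu\Upsilon''(u)\,du$. Then
\[
(x-2)_+\le\Upsilon(x)\le(x-1)_+,\qquad\Upsilon'(x)\le\Upsilon^\sharp(x)\le2\cdot\one_{x>1}.
\]
Given a positive $\kappa\in C^1((0,T])$, let $Y(t)=\kappa\int\Upsilon(f_t/\kappa)\,dv$ and $\omega_t=\Upsilon^\sharp(f_t/\kappa)$.

\begin{lemma}\label{lem:level}
For $0<t_1<t_2\le T$,
\[
Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}\!\!\int\omega_t\Big(-\dot\kappa+C\kappa\,|\cdot|^\gamma*f_t-\frac\kappa2\mathcal R_\kappa f_t\Big)dv\,dt .
\]
\end{lemma}

\begin{proof}
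\textit{Step 1. Mollification.} Let $\zeta_\eps$ be an even, compactly supported mollifier. Set $f^\eps=\zeta_\eps*f_t$ and $\varphi^\eps=\zeta_\eps*\Upsilon'(f^\eps/\kappa)$. By the moment bound, $\{f^\eps>\kappa\}$ is bounded uniformly for $t\in[t_1,t_2]$. By \eqref{eq:weak}, $f^\eps(v)$ is Lipschitz in $t$, and
\begin{equation}\label{eq:moll}
\frac d{dt}\Big(\kappa\int\Upsilon(f^\eps/\kappa)\Big)=-\dot\kappa\int\Upsilon^\sharp(f^\eps/\kappa)+\iint\A\varphi^\eps\,f_t(v)f_t(w).
\end{equation}
We have $0\le\varphi^\eps\le1$. Jensen's inequality, the boundedness of $x\Upsilon''(x)$ and the convexity of $I$ give
\[
\int f_t|\nabla\varphi^\eps|^2\le\int f^\eps|\nabla\Upsilon'(f^\eps/\kappa)|^2\le CI(f^\eps)\le CI_* .
\]
By Lemma~\ref{lem:grazing}, the angles $\theta\le\delta$ contribute at most $C\int_{\theta\le\delta}\theta^2b\,d\sigma'$ to \eqref{eq:moll}. This tends to $0$ with $\delta$, uniformly in $\eps$ and $t$.

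The remaining kernel $B_\delta=B\one_{\theta>\delta}$ is integrable against $f_t(v)f_t(w)$, uniformly in $t$, because $f_t$ is bounded in $L^1\cap L^2$. As $\eps\to0$, $\varphi^\eps$ converges boundedly and in $L^1$ to $\varphi=\Upsilon'(f_t/\kappa)$. So the contribution of $B_\delta$ converges to
\[
J_\delta=\iiint f_t(w)f_t(v)\big(\varphi(v')-\varphi(v)\big)B_\delta .
\]
The other terms of \eqref{eq:moll}, integrated in time, converge because $\Upsilon$ and $\Upsilon^\sharp$ are Lipschitz.

\textit{Step 2. Convexity.} For $x,y\ge0$ we have
\[
x\big(\Upsilon'(y)-\Upsilon'(x)\big)=\Upsilon^\sharp(y)-\Upsilon^\sharp(x)-D(x,y),\qquad D(x,y)=\Upsilon(x)-\Upsilon(y)-\Upsilon'(y)(x-y)\ge0 .
\]
If $x\le1/2$, then $D(x,y)=\Upsilon^\sharp(y)-x\Upsilon'(y)\ge\frac12\Upsilon^\sharp(y)$. Taking $x=f_t(v)/\kappa$ and $y=f_t(v')/\kappa$, we get
\[
J_\delta\le\kappa\iiint f_t(w)\big(\omega_t(v')-\omega_t(v)\big)B_\delta-\frac\kappa2\iiint f_t(w)\one_{\{f_t(v)\le\kappa/2\}}\,\omega_t(v')B_\delta .
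\]
The cancellation lemma \cite[Lemma 1]{ADVW}, which is the change of variables $v\mapsto v'$ at fixed $w$, shows that the first integral equals
\[
2^{-\gamma}\int_{\theta>\delta}\big(\cos^{-3-\gamma}(\theta/2)-1\big)b\,d\sigma'\cdot\int\omega_t\,(|\cdot|^\gamma*f_t)\ \le\ C\int\omega_t\,(|\cdot|^\gamma*f_t).
\]
Exchanging $\sigma$ and $\sigma'$ shows that the second integral increases to $\int\omega_t\mathcal R_\kappa f_t$ as $\delta\to0$. We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Split the convolution at distance $1/\kappa$ and use \eqref{eq:hardy}:
\[
|\cdot|^\gamma*\min(f_t,2\kappa)\le C\kappa\cdot\kappa^{-3-\gamma}+\kappa^{-2-\gamma}I_*\le C\kappa^\nu .
\]
We have $f_t\le\min(f_t,2\kappa)+\kappa\Upsilon(f_t/\kappa)$ and $\kappa\omega_t\le2\min(f_t,2\kappa)$. Applying the last estimate to each of the two resulting terms,
\[
\kappa\int\omega_t\,(|\cdot|^\gamma*f_t)\le C\kappa^{1+\nu}\int\omega_t+C\kappa^\nu Y(t).
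\]
If $\kappa\ge\kappa_0$, Lemmas~\ref{lem:escape} and \ref{lem:level} now give
\[
Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}\Big[C\kappa^\nu Y+\big(-\dot\kappa+C\kappa^{1+\nu}-c\kappa^{1+\beta}\big)\int\omega_t\Big]dt .
\]
Choose $\kappa(t)=Kt^{-1/\beta}$, so that $-\dot\kappa=\beta^{-1}K^{-\beta}\kappa^{1+\beta}$. Since $\beta>\nu$, for large $K$ the coefficient of $\int\omega_t$ is nonpositive on $(0,T]$. For the same reason, $\kappa^\nu\in L^1(0,T)$. Moreover $Y\le1$, and $Y(t)\le\kappa^{-2}\|f_t\|_3^3\to0$ as $t\to0$. Gr\"onwall's lemma gives $Y=0$, hence $f_t\le2\kappa(t)$.

Finally, $\|f_t\|_p\le\|f_t\|_3^{3/p}\|f_t\|_\infty^{1-3/p}\le Ct^{-(1-3/p)/\beta}$ for $p\ge3$. At $p=3/(3+\gamma)$ we have $1-3/p=\nu<\beta$. So this bound is integrable in time for some larger $p$.
\end{proof}

\section{The mean-field limit}\label{sec:chaos}

We now work under the hypotheses of Theorem~\ref{thm:general}. Path spaces carry the Skorokhod topology.

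\subsection{Removing the regularization}

\begin{prop}\label{prop:exist}
For each $N\ge2$, \eqref{eq:kac} has an exchangeable solution that conserves energy, satisfies $I(F^N_t)\le I(f_0)$ for all $t$, and satisfies \eqref{eq:max} with $\mu^N$ in place of $\mu^{N,k}$.
\end{prop}

\begin{proof}
Let $L=\frac1{N-1}\sum_{i<j}Q_{ij}$ and $\Phi\in C^2_b(\R^{3N})$. We have
\[
k\big(S^{ij}_{1/k}-1\big)\Phi=k\int_0^{1/k}S^{ij}_\tau Q_{ij}\Phi\,d\tau ,
\]
and $S^{ij}_\tau$ preserves $|v_i-v_j|$. Hence $L_k\Phi\to L\Phi$ locally uniformly on $\mathcal O=\{v_i\ne v_j\text{ for all }i\ne j\}$. By \eqref{eq:taylor},
\[
|L_k\Phi|+|L\Phi|\le C_\Phi\Big(1+\sum_{i<j}|v_i-v_j|^{\gamma+1}\Big).
\]
By Lemma~\ref{lem:mono} and \eqref{eq:hardy}, the right-hand side, evaluated at $\bV^{N,k}_t$, has a moment of order $2/|\gamma+1|>1$ that is bounded in $k$ and $t$. Conservation of energy gives compact containment. These two facts imply that $(\bV^{N,k})_k$ is tight \cite[Chapter 3, Theorems 9.1 and 9.4]{EK}.

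Let $\bV^N$ be a limit point. It is exchangeable and conserves energy. Finite-dimensional laws converge outside a countable set of times. By lower semicontinuity and right continuity, the Fisher bound and \eqref{eq:max} therefore hold for $\bV^N$ at all times.

The process $\Phi(\bV^{N,k}_t)-\int_0^tL_k\Phi(\bV^{N,k}_\tau)d\tau$ is a martingale. Multiply $L_k\Phi$ and $L\Phi$ by a continuous cutoff with compact support in $\mathcal O$. By the moment bound above, \eqref{eq:hardy} and the energy bound, the resulting $L^1$ error tends to $0$ uniformly in $k$ as the cutoff increases to $1$. We may thus pass to the limit, and $\bV^N$ solves the martingale problem for $L$. This means that $\bV^N$ is a semimartingale with the characteristics prescribed by \eqref{eq:kac}. Such a process solves \eqref{eq:kac} on an extension of the probability space \cite[Theorems II.2.42 and III.2.26]{JS}.
\end{proof}

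\subsection{Tightness and limit points}

\begin{prop}\label{prop:limit}
The sequence $(\mu^N)_N$ is tight. Every limit point $f$ satisfies the inequality of Theorem~\ref{thm:max} and is almost surely a weak solution with initial datum $f_0$.
\end{prop}

\begin{proof}
\textit{Step 1. Tightness.} For $\varphi\in C^2_b$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\jap{\mu^N_t,\varphi}=\jap{\mu^N_0,\varphi}+\int_0^tA^N_\tau d\tau+M^N_t,\qquad A^N_\tau=\frac1{N(N-1)}\sum_{i\ne j}\A\varphi\big(V^N_i(\tau),V^N_j(\tau)\big),
\end{equation}
where $M^N$ is a martingale. A collision changes $\jap{\mu^N,\varphi}$ by at most $Cr\theta/N$. Since $-2<2\gamma+4\le0$, \eqref{eq:taylor}, \eqref{eq:hardy} and Doob's inequality give
\[
\E|A^N_t|^2\le C,\qquad\E\sup_{t\le T}|M^N_t|^2\le\frac CN\int_0^T\E|V^N_1-V^N_2|^{\gamma+2}dt\le\frac{CT}N .
\]
Up to a vanishing error, $\jap{\mu^N,\varphi}$ is thus bounded in probability in $C^{1/2}([0,T])$. Conservation of energy gives compact containment in $\mathcal P(\R^3)$. So $(\mu^N)_N$ is tight \cite{J}, and any limit point $f$ has continuous paths. It starts from $f_0$ by the law of large numbers.

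\textit{Step 2. Proof of Theorem~\ref{thm:max}.} The functional $\mathcal G$ is bounded, and continuous at continuous paths. Letting $N\to\infty$ in \eqref{eq:max} gives
\[
\lambda\,\PP\Big(\max_j\jap{f_{t_j},\psi_{\xi_j}}>\lambda'\Big)\le\lambda\,\E\,\mathcal G(f)\le I(f_0).
\]
Let the pairs $(t_j,\xi_j)$ exhaust all rational times and the countable family of fields in \eqref{eq:dual}. By continuity of $f$, we get $\lambda\,\PP(\sup_tI(f_t)>\lambda')\le I(f_0)$. Now let $\lambda'\downarrow\lambda$. In particular, $\sup_tI(f_t)<\infty$ almost surely.

\textit{Step 3. The equation.} Let $\chi_\eta(r)\in[0,1]$ be continuous, equal to $0$ for $r\le\eta$ and to $1$ for $r\ge2\eta$. Then $\chi_\eta\A\varphi$ is bounded and continuous, and $|(1-\chi_\eta)\A\varphi|\le C\eta^{\gamma+4}r^{-2}$. Set
\[
\mathcal F_\eta(g)=\jap{g_t-g_0,\varphi}-\int_0^t\jap{g_\tau\otimes g_\tau,\chi_\eta\A\varphi}\,d\tau .
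\]
By \eqref{eq:ito} and \eqref{eq:hardy}, $\limsup_N\E|\mathcal F_\eta(\mu^N)|\le C\eta^{\gamma+4}$. Since $\mathcal F_\eta$ is bounded, and continuous at continuous paths, $\E|\mathcal F_\eta(f)|\le C\eta^{\gamma+4}$. By Step 2 and \eqref{eq:hardy}, $\sup_\tau\iint r^{-2}f_\tau f_\tau<\infty$ almost surely. Letting $\eta\to0$ and using Fatou's lemma, we obtain \eqref{eq:weak} almost surely for the given $t$ and $\varphi$. It then holds simultaneously for countable dense sets of times and of functions in $C^2_c$. By \eqref{eq:taylor} and dominated convergence, it holds for all $t$ and all $\varphi\in C^2_b$.
\end{proof}

\subsection{End of the proofs}

\begin{prop}\label{prop:uniq}
Two regular solutions with the same initial datum coincide.
\end{prop}

For power laws this is \cite[Corollary 1.5]{FG}. Appendix~\ref{app} proves it for every $b$ with $\bar b<\infty$.

\begin{proof}[Proof of Theorems~\ref{thm:general} and \ref{thm:power}]
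By Proposition~\ref{prop:limit} and Theorem~\ref{thm:bound}, every limit point of $(\mu^N)_N$ is almost surely a regular solution starting from $f_0$, and it obeys the stated $L^\infty$ bound. So a regular solution $f$ exists, and it is unique by Proposition~\ref{prop:uniq}. The whole sequence therefore converges in law to $f$. The limit is deterministic and continuous, which gives \eqref{eq:conv}.

For $B_q$ we have $s\in[3/4,1)$ and $|\gamma+s|=3s-1$. If $\ell>5$, then $\beta>(4s+2)/5\ge1$. Hence \eqref{H3} holds and $t^{-1/\beta}$ is integrable near $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Exchangeability and \eqref{eq:conv} give $F^{N:j}_t\to f_t^{\otimes j}$ weakly \cite[Proposition 2.2]{Sz}. Since $I(F^{N:j}_t)\le I(F^N_t)\le I(f_0)$, these marginals are bounded in $W^{1,1}$, so they converge in $L^1$.

Let $a=\min(\ell,3)>2$, and apply \eqref{eq:ito} to truncations of $\jap v^a$, whose Hessians are $O(\jap v)$. By \eqref{eq:taylor} and Cauchy--Schwarz,
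\[
\E|A^N_t|\le C\big(\E|V_1^N-V_2^N|^{2\gamma+4}\big)^{1/2}\big(\E\jap{V_1^N}^2\big)^{1/2}\le C .
\]
So $m_a(F^{N:1}_t)$ is bounded in $N$. By \cite{HM}, a chaotic sequence with bounded Fisher information and a bounded moment of order greater than $2$ is entropically chaotic.
\end{proof}

\appendix
\section{Uniqueness for general angular kernels}\label{app}

We prove Proposition~\ref{prop:uniq} by an energy estimate in $\dot H^{-2}$. As in Section~\ref{sec:barrier}, we assume that $b$ vanishes for $\theta>\pi/2$. Fix a finite $p>3/(3+\gamma)$, and note that $|x|^\gamma\in L^{p'}+L^2$.

\begin{lemma}\label{lem:energy}
Let $m\ge0$ belong to $L^1\cap L^p$, and let $\phi$ and all its derivatives belong to $L^1\cap L^\infty$. Then
\[
\iint\Delta^2\phi(v)\,m(w)\,\A\phi(v,w)\,dv\,dw\le C\big(\|m\|_2+\|m\|_p\big)\|\nabla^2\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Fix $\theta\le\pi/2$. Put $c_+=\cos\frac\theta2$, $c_-=\sin\frac\theta2$, $T_+=T_{\theta/2}$ and $T_-=T_{(\pi-\theta)/2}$, where $T_\pm$ act on each sphere centered at the origin. For fixed $w$, let $u(x)=\phi(w+x)-\phi(w)-x\cdot\nabla\phi(w)$. At $v=w+x$, the circle mean of $\phi(v')+\phi(w')-\phi(v)-\phi(w)$ is
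\[
\mathcal Mu(x)=(T_+u)(c_+x)+(T_-u)(c_-x)-u(x).
\]
It suffices to bound $\int m(w)\int|x|^\gamma\mathcal Mu\,\Delta^2u\,dx\,dw$ by $\theta^2$ times the right-hand side of the lemma.

\textit{Step 1. Integration by parts.} Write $\Delta(|x|^\gamma u)=|x|^\gamma G$, where
\[
G=\psi+W,\qquad\psi=\Delta u,\qquad W=|x|^{-2}\big(2\gamma\,x\cdot\nabla u+\gamma(\gamma+1)u\big).
\]
The map $u\mapsto G$ commutes with $T_\pm$ and is homogeneous of degree $-2$. Green's formula gives
\begin{equation}\label{eq:green}
\int|x|^\gamma\mathcal Mu\,\Delta^2u=\int|x|^\gamma\psi\,\Big[c_+^2(T_+G)(c_+x)-G(x)+c_-^2(T_-G)(c_-x)\Big]dx .
\end{equation}
There is no boundary term at $0$, because $\mathcal Mu=O(|x|^2)$, its radial derivative is $O(|x|)$, and $\gamma>-3$. By Taylor's formula,
\begin{equation}\label{eq:W}
|G|+|W|+|x||\nabla W|\le C|\nabla^2u(x)|+C\int_0^1|\nabla^2u(tx)|\,dt .
\end{equation}
Let $(\cdot\,|\,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(|x|^\gamma dx)$. Since $\int_0^1t^{-(3+\gamma)/2}dt<\infty$, Minkowski's inequality shows that the right-hand side of \eqref{eq:W} has norm at most $C\|\nabla^2u\|$.

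\textit{Step 2. The first two terms.} The dilation $Dg(x)=c_+^{(3+\gamma)/2}g(c_+x)$ is unitary and commutes with $T_+$. So $K=T_+D$ is a contraction with adjoint $T_+D^{-1}$. Since $c_+=1+O(\theta^2)$, the first two terms of \eqref{eq:green} contribute $(\psi\,|\,(K-1)G)+O(\theta^2)\|\nabla^2u\|^2$. With $Z=\psi+W/2$,
\[
(\psi\,|\,(K-1)G)=(Z\,|\,(K-1)Z)+\tfrac14(W\,|\,(1-K)W)+\tfrac12(\psi\,|\,(K-K^*)W).
\]
The first term on the right is nonpositive. By \eqref{eq:W} and \eqref{eq:sphere},
\[
\|(D-1)W\|\le C\theta^2\|\nabla^2u\|,\qquad(W\,|\,(1-T_+)W)\le C\theta^2\|\nabla^2u\|^2 .
\]
Since $1-K=(1-T_+)+T_+(1-D)$ and $K-K^*=T_+(D-D^{-1})$, the other two terms are at most $C\theta^2\|\nabla^2u\|^2$. Finally,
\[
\int m(w)\|\nabla^2u\|^2dw\le\big\||\cdot|^\gamma*m\big\|_\infty\|\nabla^2\phi\|_2^2\le C(\|m\|_2+\|m\|_p)\|\nabla^2\phi\|_2^2 .
\]

\textit{Step 3. The last term.} Here we integrate in $w$ first. For fixed $x$, \eqref{eq:W} bounds $(T_-G)(c_-x)$, as a function of $w$, by an average of translates of $C|\nabla^2\phi|$. Its $L^2(dw)$ norm is therefore at most $C\|\nabla^2\phi\|_2$. So the last term contributes at most
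\[
C\theta^2\|\nabla^2\phi\|_2\int|x|^\gamma\mathcal N(x)\,dx,\qquad\mathcal N(x)^2=\int m(w)^2\,\Delta\phi(w+x)^2dw .
\]
Young's inequality gives $\|\mathcal N\|_a\le\|m\|_a\|\Delta\phi\|_2$ for $a=2$ and $a=p$. We conclude because $|x|^\gamma\in L^{p'}+L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
Let $f$ and $g$ be the two solutions, and choose $p$ so that both lie in $L^1([0,T];L^p)$. Put $h=f-g$ and $m=f+g$. Since $\A\varphi$ is symmetric, $\frac d{dt}\jap{h,\varphi}=\iint h(v)m(w)\A\varphi$.

Let $\chi\in C_c^\infty(\R^3)$ be radial, nonincreasing and equal to $1$ near $0$, and let $\chi_n(\xi)=\chi(\xi/n)-\chi(n\xi)\in[0,1]$. Using the unitary Fourier transform, define
\[
\hat\phi_n=\chi_n|\xi|^{-4}\hat h,\qquad h_n=\Delta^2\phi_n,\qquad e_n=\jap{h,\phi_n}=\int\chi_n|\xi|^{-4}|\hat h|^2\ \ge\ \|\nabla^2\phi_n\|_2^2 .
\]
For almost every $t$, $h$ is integrable with $\int h=0$, so $\|h-h_n\|_1$ is bounded and tends to $0$. By \eqref{eq:weak} with exponential test functions, $\dot e_n=2\iint h(v)m(w)\A\phi_n$.

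Split $h=h_n+(h-h_n)$. Lemma~\ref{lem:energy} bounds the first part. For the second we use \eqref{eq:taylor}, together with
\[
\|\nabla^2\phi_n\|_\infty\le C\int|\xi|^{-2}|\hat h|\le C\|h\|_1^{1/3}\|h\|_2^{2/3}\le C\|m\|_3^{1/2},\qquad
\big\||\cdot|^{\gamma+2}*m\big\|_\infty\le C(1+\|m\|_3^{1/2}).
\]
Since $p>3$, we obtain
\[
\dot e_n\le C(1+\|m\|_p)\big(e_n+\|h-h_n\|_1\big),\qquad e_n(0)=0 .
\]
Gr\"onwall's lemma and dominated convergence give $e_n(t)\to0$ for every $t\le T$. As $\chi_n\to1$ away from $0$, Fatou's lemma yields $h_t=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000).
\bibitem{AGL} R. Alonso, P. Gervais, B. Lods, Conditional integrability and stability for the homogeneous Boltzmann equation with very soft potentials, arXiv:2403.15613.
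\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\bibitem{CG} J. A. Carrillo, S. Guo, From Fisher information decay for the Kac model to the Landau--Coulomb hierarchy, preprint, 2025.
\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.
\bibitem{DGJ} T. Dong, S. Guo, J. Ji, Uniqueness for the spatially homogeneous Boltzmann equation in critical Sobolev spaces, arXiv:2608.22579.
\bibitem{Du} K. Du, Propagation of chaos for the Landau equation via microcanonical binary collisions, arXiv:2511.09035.
\bibitem{DLXY} K. Du, L. Li, Y. Xie, Y. Yu, A structure-preserving collisional particle method for the Landau kinetic equation, arXiv:2501.00263.
\bibitem{EK} S. Ethier, T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
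\bibitem{FW} X. Feng, Z. Wang, Kac's program for the Landau equation, preprint, 2025.
\bibitem{FW2} X. Feng, Z. Wang, Quantitative Kac's particle approximation for the Landau equation with Coulomb interactions, arXiv:2612.05077.
\bibitem{FG} N. Fournier, H. Gu\'erin, On the uniqueness for the spatially homogeneous Boltzmann equation with a strong angular singularity, \emph{J. Stat. Phys.} 131 (2008); arXiv:0710.2460.
\bibitem{FHM} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous vortex model, \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{FM} N. Fournier, S. Mischler, Propagation of chaos for the homogeneous Boltzmann equation with moderately soft potentials, arXiv:2512.24065.
\bibitem{GIS} F. Golse, C. Imbert, L. Silvestre, Partial regularity in time for the space-homogeneous Boltzmann equation with very soft potentials, arXiv:2312.11079.
\bibitem{GS} N. Guillen, L. Silvestre, The Landau equation does not blow up, \emph{Acta Math.} 234 (2025).
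\bibitem{HM} M. Hauray, S. Mischler, On Kac's chaos and related problems, \emph{J. Funct. Anal.} 266 (2014).
\bibitem{IL} C. Imbert, A. Loher, Conditional appearance of decay for the non-cutoff Boltzmann equation in a domain, arXiv:2501.04368.
\bibitem{ISV} C. Imbert, L. Silvestre, C. Villani, On the monotonicity of the Fisher information for the Boltzmann equation, arXiv:2409.01183.
\bibitem{JS} J. Jacod, A. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{J} A. Jakubowski, On the Skorokhod topology, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986).
\bibitem{Kac} M. Kac, Foundations of kinetic theory, \emph{Proc. Third Berkeley Symposium}, vol. III, 1956.
\bibitem{LXZ} C. Liu, L. Xu, A. Zhang, Quantitative propagation of chaos for the Boltzmann equation with moderately soft potentials, arXiv:2607.13825.
\bibitem{S} L. Silvestre, A new regularization mechanism for the Boltzmann equation without cut-off, \emph{Comm. Math. Phys.} 348 (2016).
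\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, \emph{Lecture Notes in Math.} 1464, Springer, 1991.
\bibitem{T} C. Tabary, Propagation of chaos for the Boltzmann equation with very soft potentials, arXiv preprint, April 2026.
\bibitem{T2} C. Tabary, Propagation of chaos for the Landau equation with very soft and Coulomb potentials, preprint, 2025.
\bibitem{TV} G. Toscani, C. Villani, Probability metrics and uniqueness of the solution to the Boltzmann equation for a Maxwell gas, \emph{J. Stat. Phys.} 94 (1999).
\end{thebibliography}

\end{document}
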